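\documentclass{amsart}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic identities for hyperelliptic $\wp$-functions]{Quadratic identities for covariant hyperelliptic $\wp$-functions by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Athorne's bordered determinant identity for the $\wp$-functions of a hyperelliptic curve of genus three. It uses polynomial interpolation and the product rule for determinants, and is the same in every genus.
\end{abstract}
\maketitle

\section{Introduction}

The equation of Weierstrass expresses $\wp'^2$ as a cubic in $\wp$. On the Jacobian of a hyperelliptic curve the corresponding problem is to express products of the derivatives $\wp_{ijk}$ as cubics in the Kleinian functions $\wp_{ij}$. Baker \cite{B1907} collected the answer for genus two in a single bordered determinant. For genus three, and without putting the curve in normal form, Athorne \cite{A2008} obtained
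\begin{equation}\label{main}
({\bf l}^TA{\bf k})^2=-\frac14
\begin{vmatrix} h&{\bf l}&{\bf k}\\ {\bf l}^T&0&0\\ {\bf k}^T&0&0\end{vmatrix}.
\end{equation}
Here ${\bf l},{\bf k}\in\mathbb C^5$ are arbitrary, $h$ is a symmetric matrix linear in the $\wp_{ij}$ and the coefficients of the curve, and $A$ is an antisymmetric matrix linear in the $\wp_{ijk}$. Both matrices are displayed in section \ref{three}.

The derivation in \cite{A2008} has several stages. The Klein relations are differentiated and expanded at infinity, and the points of the curve are eliminated. The action of $\mathfrak{sl}_2$ then supplies twenty-five relations, which computer algebra rearranges into $hA=0$. A study of ranks and a diagonalization give \eqref{main} up to a factor, and a further elimination finds the factor.

Our aim is to replace these stages by one observation: \emph{$h$ is the Gram matrix of a family of vectors in three dimensions, and the entries of $2A$ are the determinants of triples of those vectors.} The first half solves the Klein relations, and the second half is checked by differentiating them once. Formula \eqref{main}, with its constant, then comes from multiplying determinants.

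The ingredients have a history. The vectors are the coefficients of Jacobi's polynomials $U,V,W$, familiar from Mumford's book \cite{M1984}. The Gram matrix appears in Stoll's description of the genus three Kummer variety \cite[\S2]{S2017}, which follows the genus two work of Cassels and Flynn \cite{CF1996}. Dubrovin \cite{D2018a,D2018b} used tau-functions to express logarithmic derivatives of theta functions by traces of products of matrix polynomials. Our formula \eqref{triple} is the counterpart of his third order formula. The idea of differentiating the Klein relations with respect to each point is taken from \cite{A2008}.

Bordered determinants in higher genus are also known. Buchstaber, Enolskii and Leykin \cite[Theorem 3.4]{BEL1997} have them for $4\times4$ submatrices of $h$ when a branch point is at infinity, and Athorne extended his own formula in \cite{A2011}; see \cite{EA2011} for a survey of the covariant method. We therefore claim no priority for the identities in any genus. The contribution is the direct proof of \eqref{triple} and the passage from it to \eqref{main}. No result of the works cited is used in the argument. Our comparison of proofs is with \cite{A2008}, since the text of \cite{A2011} was not available to us.

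Sections \ref{klein} and \ref{any} contain the whole proof. Sections \ref{low} and \ref{three} write out the result in genus one, two and three. Section \ref{four}, which is not needed for \eqref{main}, deduces the four index identities.

\section{Covariant Klein relations}\label{klein}

Consider a smooth curve of genus $g\ge1$,
\[
y^2=a(x)=\sum_{n=0}^{2g+2}\binom{2g+2}{n}a_nx^n,
\]
where $a_{2g+2}$ may or may not vanish. Take $g+1$ points $(x_0,y_0),\dots,(x_g,y_g)$ on it, and let ${\bf u}=(u_1,\dots,u_g)$ be their Abel sum:
\begin{equation}\label{abel}
du_m=\sum_{k=0}^g\frac{x_k^{m-1}dx_k}{y_k},\qquad m=1,\dots,g.
\end{equation}
We work where the $x_k$ are finite and distinct and the $y_k$ are nonzero. There the $x_k$ are local coordinates and the $du_m$ are independent. So $\bf u$ covers an open subset of the Jacobian, which suffices for proving identities between meromorphic functions.

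The covariant polar form of $a$ is
\[
F(s,t)=\sum_{m,n=0}^{g+1}\binom{g+1}{m}\binom{g+1}{n}a_{m+n}s^mt^n .
\]
It is symmetric, has degree at most $g+1$ in each variable, and satisfies $F(s,s)=a(s)$. We collect the functions $\wp_{mn}=\wp_{nm}$ in the polynomials
\begin{align*}
\wp(s,t)&=\sum_{m,n=1}^g\wp_{mn}s^{m-1}t^{n-1},\\
h(s,t)&=F(s,t)-2(s-t)^2\wp(s,t)=\sum_{m,n=1}^{g+2}h_{mn}s^{m-1}t^{n-1},
\end{align*}
and also write $h$ for the matrix $(h_{mn})$. The $\wp_{mn}({\bf u})$ are defined by the \emph{Klein relations}
\begin{equation}\label{K}
h(x_i,x_j)=y_iy_j,\qquad 0\le i,j\le g,\quad i\ne j.
\end{equation}
This is the definition used in \cite{A2008}. Only the relations with $i=0$ are written there, but they imply the others because $\bf u$ is symmetric in the points.

We shall use the following fact twice.

\medskip
\noindent\textbf{Interpolation.} \emph{A polynomial $P(s,t)$ of degree at most $g-1$ in each variable is determined by the values $P(x_i,x_j)$, $i\neq j$.}
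\medskip

Indeed, suppose these values vanish. Each $P(x_i,t)$ has $g$ roots in $t$, so it is zero. Then for every $t$ the polynomial $P(s,t)$ has $g+1$ roots in $s$, so $P=0$.

Now we solve \eqref{K}. Let $U(s)=\prod_{k=0}^g(s-x_k)$, and let $V$ be the polynomial of degree at most $g$ with $V(x_k)=y_k$ for all $k$. Since $a-V^2$ vanishes at every $x_k$,
\begin{equation}\label{UVW}
a=V^2+2UW
\end{equation}
for a polynomial $W$ of degree at most $g+1$. We claim that
\begin{equation}\label{gram}
h(s,t)=V(s)V(t)+U(s)W(t)+W(s)U(t).
\end{equation}
The difference between $F$ and the right hand side is symmetric and vanishes on $s=t$. Its quotient by $s-t$ is antisymmetric and so vanishes there too. Hence the right hand side equals $F-2(s-t)^2P$, with $P$ symmetric and of degree at most $g-1$ in each variable. It takes the value $y_iy_j$ at $(x_i,x_j)$, so $\wp=P$ solves \eqref{K}. By interpolation there is no other solution.

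\section{Differential relations in any genus}\label{any}

\subsection{The three index functions}
The determinant
\[
N(r,s,t)=\begin{vmatrix}V(r)&U(r)&W(r)\\V(s)&U(s)&W(s)\\V(t)&U(t)&W(t)\end{vmatrix}
\]
is alternating and has degree at most $g+1$ in each variable. Therefore
\[
N(r,s,t)=2(s-r)(t-r)(t-s)\,Q(r,s,t),
\]
where $Q=\sum Q_{mnp}r^{m-1}s^{n-1}t^{p-1}$ is symmetric and has degree at most $g-1$ in each variable. Let $\delta_k=y_k\,\partial/\partial x_k$, and write $\delta_k\wp$ for the polynomial with coefficients $\delta_k\wp_{mn}$. We show that
\begin{equation}\label{flow}
(\delta_k\wp)(s,t)=Q(x_k,s,t).
\end{equation}

By interpolation it is enough to check this at $(s,t)=(x_i,x_j)$ with $i\ne j$. Expansion along the middle column gives
\begin{equation}\label{middle}
N(x_i,s,x_j)=U(s)\bigl(y_iW(x_j)-y_jW(x_i)\bigr).
\end{equation}

If $k\ne i,j$, both sides of \eqref{flow} vanish. On the left, the value of $\wp(x_i,x_j)$ given by \eqref{K} does not involve the $k$th point. On the right, \eqref{middle} is zero at $s=x_k$.

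Otherwise we may suppose by symmetry that $k=i$. Applying $\delta_i$ to \eqref{K} gives
\[
y_i\frac{\partial h}{\partial s}(x_i,x_j)-2(x_i-x_j)^2(\delta_i\wp)(x_i,x_j)=\tfrac12a'(x_i)\,y_j .
\]
By \eqref{gram} and \eqref{UVW},
\begin{align*}
\frac{\partial h}{\partial s}(x_i,x_j)&=V'(x_i)y_j+U'(x_i)W(x_j),\\
\tfrac12a'(x_i)&=V'(x_i)y_i+U'(x_i)W(x_i).
\end{align*}
The terms in $V'$ cancel, leaving
\[
2(x_i-x_j)^2(\delta_i\wp)(x_i,x_j)=U'(x_i)\bigl(y_iW(x_j)-y_jW(x_i)\bigr).
\]
Dividing \eqref{middle} by $s-x_i$ and putting $s=x_i$ shows that the right hand side is $2(x_i-x_j)^2Q(x_i,x_i,x_j)$. This proves \eqref{flow}.

From \eqref{flow} and \eqref{abel},
\[
d\wp_{np}=\sum_{k=0}^g(\delta_k\wp_{np})\frac{dx_k}{y_k}=\sum_{m=1}^gQ_{mnp}\,du_m .
\]
So the derivative $\wp_{mnp}=\partial\wp_{np}/\partial u_m$ is $Q_{mnp}$. In other words,
\begin{equation}\label{triple}
N(r,s,t)=2(s-r)(t-r)(t-s)\sum_{m,n,p=1}^g\wp_{mnp}r^{m-1}s^{n-1}t^{p-1}.
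\end{equation}

\subsection{The quadratic identities}
Let $M$ be the $(g+2)\times3$ matrix whose columns list the coefficients of $V$, $U$ and $W$ in increasing degree. Then \eqref{gram} reads
\begin{equation}\label{MJM}
h=MJM^T,\qquad J=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\end{equation}
The coefficient of $r^{m-1}s^{n-1}t^{p-1}$ in $N$ is the minor of $M$ on rows $m,n,p$. By \eqref{triple} this minor is $2T_{mnp}$, where
\begin{equation}\label{T}
\begin{split}
T_{mnp}={}&\wp_{m,n-1,p-2}+\wp_{m-1,n-2,p}+\wp_{m-2,n,p-1}\\
&-\wp_{m,n-2,p-1}-\wp_{m-1,n,p-2}-\wp_{m-2,n-1,p}
\end{split}
\end{equation}
and a $\wp$ with an index outside $1,\dots,g$ is zero.

Let $L$ be any $(g+2)\times(g-1)$ matrix and let $L^{mnp}$ be $L$ with rows $m,n,p$ deleted. Define a linear combination of the three index functions by
\[
T(L)=\sum_{1\le m<n<p\le g+2}(-1)^{m+n+p}\,T_{mnp}\det L^{mnp}.
\]
Laplace expansion along the first three columns gives
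\begin{equation}\label{laplace}
\det(M\,|\,L)=2T(L).
\end{equation}
With $I$ the identity matrix of order $g-1$, equation \eqref{MJM} gives a factorization into square matrices of order $2g+1$:
\[
\begin{pmatrix}h&L\\L^T&0\end{pmatrix}
=\begin{pmatrix}M&L&0\\0&0&I\end{pmatrix}
\begin{pmatrix}J&0&0\\0&0&I\\0&I&0\end{pmatrix}
\begin{pmatrix}M^T&0\\L^T&0\\0&I\end{pmatrix}.
\]
Each outer factor has determinant $2T(L)$. The middle factor is the permutation matrix of $g$ transpositions. Hence, \emph{for every $g\ge1$ and every $L$,}
\begin{equation}\label{quad}
T(L)^2=\frac{(-1)^g}{4}\begin{vmatrix}h&L\\L^T&0\end{vmatrix}.
\end{equation}

\subsection{Remarks}
\subsubsection{}\label{linear}
By \eqref{laplace}, $T(L)=0$ whenever some column of $L$ lies in the column space of $M$. By \eqref{MJM} this applies to every column of $h$, and gives the identities linear in the three index functions.

\subsubsection{}\label{nonzero}
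$N$ is not identically zero. If it were, the $\wp_{mn}$ would be constant, \eqref{K} would make $y_0$ a polynomial in $x_0$, and $a$ would be a square. So $M$ and $h$ have rank exactly three at a generic point.

\subsubsection{}
We did not assume that the solution of \eqref{K} depends locally on $\bf u$ alone, or that $\wp_{mnp}$ is symmetric in its indices. Both facts came out of \eqref{flow}.

\subsubsection{}
Only the symmetry, degree and diagonal values of $F$ were used. The proof therefore applies equally to the classical, non-covariant polar form.

\section{Differential relations in genus one and two}\label{low}

For $g=1$ there is no border and $T(L)=\wp_{111}$. Thus \eqref{quad} is the Weierstrass equation for the general quartic:
\[
\wp_{111}^2=-\frac14\begin{vmatrix}
a_0&2a_1&a_2-2\wp_{11}\\
2a_1&4a_2+4\wp_{11}&2a_3\\
a_2-2\wp_{11}&2a_3&a_4\end{vmatrix}.
\]

For $g=2$, formula \eqref{T} gives
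\[
(T_{123},T_{124},T_{134},T_{234})=(\wp_{111},\wp_{112},\wp_{122},\wp_{222}).
\]
Equation \eqref{MJM} gives the Kummer quartic $\det h=0$, and Remark \ref{linear} gives
\[
h\,(\wp_{222},-\wp_{122},\wp_{112},-\wp_{111})^T=0.
\]
Taking for $L$ the column ${\bf l}=(l_0,l_1,l_2,l_3)^T$, we obtain the covariant form of Baker's formula:
\begin{equation}\label{two}
(l_0\wp_{222}-l_1\wp_{122}+l_2\wp_{112}-l_3\wp_{111})^2
=\frac14\begin{vmatrix}h&{\bf l}\\{\bf l}^T&0\end{vmatrix}.
\end{equation}

The arXiv text of \cite{A2008} has $-\frac14$ here, which is a slip of sign. The constant is fixed there from $-4\wp_{222}^2=\det(h_{mn})_{2\le m,n\le4}$, and this is \eqref{two} at ${\bf l}=(1,0,0,0)^T$.

\section{Differential relations in genus three}\label{three}

For $g=3$ the matrix $h$ of section \ref{klein} is
{\scriptsize
\[
\setlength{\arraycolsep}{3pt}
\begin{bmatrix}
a_0&4a_1&6a_2-2\wp_{11}&4a_3-2\wp_{12}&a_4-2\wp_{13}\\
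4a_1&16a_2+4\wp_{11}&24a_3+2\wp_{12}&16a_4-2\wp_{22}+4\wp_{13}&4a_5-2\wp_{23}\\
6a_2-2\wp_{11}&24a_3+2\wp_{12}&36a_4+4\wp_{22}-4\wp_{13}&24a_5+2\wp_{23}&6a_6-2\wp_{33}\\
4a_3-2\wp_{12}&16a_4-2\wp_{22}+4\wp_{13}&24a_5+2\wp_{23}&16a_6+4\wp_{33}&4a_7\\
a_4-2\wp_{13}&4a_5-2\wp_{23}&6a_6-2\wp_{33}&4a_7&a_8
\end{bmatrix}.
\]}

Define an antisymmetric matrix $A$ by $A_{ij}=(-1)^{i+j}T_{mnp}$ for $i<j$, where $m<n<p$ are the other three indices in $\{1,\dots,5\}$. Reading its entries from \eqref{T},
{\small
\[
A=\begin{bmatrix}
0&-\wp_{333}&\wp_{233}&\wp_{133}-\wp_{223}&\wp_{222}-2\wp_{123}\\
\wp_{333}&0&-\wp_{133}&\wp_{123}&\wp_{113}-\wp_{122}\\
-\wp_{233}&\wp_{133}&0&-\wp_{113}&\wp_{112}\\
\wp_{223}-\wp_{133}&-\wp_{123}&\wp_{113}&0&-\wp_{111}\\
2\wp_{123}-\wp_{222}&\wp_{122}-\wp_{113}&-\wp_{112}&\wp_{111}&0
\end{bmatrix}.
\]}%
These are exactly the matrices $h$ and $A$ of \cite{A2008}.

Take $L=({\bf l}\,|\,{\bf k})$. Then $\det L^{mnp}=l_ik_j-l_jk_i$ and $m+n+p=15-i-j$, so $T(L)=-{\bf l}^TA{\bf k}$. Hence \eqref{quad} becomes
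\[
({\bf l}^TA{\bf k})^2=-\frac14
\begin{vmatrix} h&{\bf l}&{\bf k}\\ {\bf l}^T&0&0\\ {\bf k}^T&0&0\end{vmatrix},
\]
and \eqref{main} is proved.

The relations that precede this formula in \cite{A2008} follow as well. Remark \ref{linear} gives $M^TA=0$, and so $hA=0$. Since $M$ generically has rank three, $A$ has rank at most two. Its five principal Pfaffians of order four therefore vanish, the one on the first four rows and columns giving
\[
\wp_{113}\wp_{333}-\wp_{123}\wp_{233}+\wp_{133}\wp_{223}-\wp_{133}^2=0 .
\]

\section{Identities for $\wp_{ijkl}$}\label{four}

As in \cite{A2008}, we differentiate a quadratic identity, but here all the cases can be treated together. Take parameters $z_0,\dots,z_3$ and put
\[
H_{\alpha\beta}=h(z_\alpha,z_\beta),\qquad
N_{\alpha\beta\gamma}=N(z_\alpha,z_\beta,z_\gamma),\qquad
D=\sum_{m=1}^gz_0^{m-1}\frac{\partial}{\partial u_m}.
\]
By \eqref{gram} and $\det J=-1$,
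\begin{equation}\label{product}
-N_{\alpha\beta\gamma}N_{123}=\begin{vmatrix}
H_{\alpha1}&H_{\alpha2}&H_{\alpha3}\\
H_{\beta1}&H_{\beta2}&H_{\beta3}\\
H_{\gamma1}&H_{\gamma2}&H_{\gamma3}\end{vmatrix}.
\end{equation}
In particular $G=(H_{\alpha\beta})_{1\le\alpha,\beta\le3}$ has determinant $-N_{123}^2$, so it is generically invertible by Remark \ref{nonzero}. The definition of $h$ and \eqref{triple} give
\[
DH_{\alpha\beta}=-N_{0\alpha\beta}\left(\frac1{z_\alpha-z_0}-\frac1{z_\beta-z_0}\right),
\qquad 1\le\alpha,\beta\le3 .
\]
Substitute this in $2DN_{123}=N_{123}\operatorname{tr}(G^{-1}DG)$. As $G$ is symmetric and $N$ is alternating,
\[
DN_{123}=-\sum_{\alpha,\beta=1}^3\frac{(G^{-1})_{\alpha\beta}N_{0\alpha\beta}N_{123}}{z_\alpha-z_0}.
\]
For $\alpha=1$, write $-N_{01\beta}N_{123}$ as a determinant by \eqref{product}. Summing against $(G^{-1})_{1\beta}$ replaces its last row by $(1,0,0)$. The other values of $\alpha$ follow by permuting $1,2,3$ cyclically, so
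\[
DN_{123}=\sum_{\rm cyclic}\frac{H_{02}H_{13}-H_{03}H_{12}}{z_1-z_0}.
\]
Use \eqref{triple} on the left, clear denominators, and put $K_{\alpha\beta}=(z_\beta-z_\alpha)H_{\alpha\beta}$. The result is
\begin{multline}\label{pf}
-2\prod_{0\le\alpha<\beta\le3}(z_\beta-z_\alpha)
\sum_{m,n,p,q=1}^g\wp_{mnpq}z_0^{m-1}z_1^{n-1}z_2^{p-1}z_3^{q-1}\\
=K_{01}K_{23}-K_{02}K_{13}+K_{03}K_{12}.
\end{multline}
This is Baker's fundamental formula \cite{B1903}, written with the covariant polar form. The right hand side is alternating in the $z_\alpha$. Dividing it by the product on the left expresses every four index function as a quadratic in the entries of $h$.

In genus three, for example, the coefficients of $z_0^2z_1^3z_2^4z_3^5$, $z_1^3z_2^4z_3^5$ and $z_1z_2^4z_3^5$ in \eqref{pf} are
\begin{align*}
-2\wp_{3333}&=(h_{33}-h_{24})h_{55}-(h_{34}-h_{25})h_{45}+h_{35}(h_{44}-h_{35}),\\
-2\wp_{1333}&=h_{13}h_{55}-h_{14}h_{45}+h_{15}(h_{44}-h_{35}),\\
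-2\wp_{1133}&=h_{11}h_{55}-h_{14}h_{25}+h_{15}(h_{24}-h_{15}).
\end{align*}
These are the three identities from which \cite{A2008} generates all fifteen by the action of $\mathfrak{sl}_2$.

\section{Conclusions}

The Klein relations prescribe the values of a polynomial at enough points to determine it, and their derivatives do the same for the derivatives of that polynomial. If all $g+1$ points are kept finite, the formulae \eqref{gram} and \eqref{triple} can therefore be verified by evaluation. The quadratic identities then say that the square of a determinant is a Gram determinant. The argument needs no expansion at infinity, elimination, representation theory, theta function or machine calculation, and it does not lengthen as the genus grows.

\end{document}
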